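\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\bdr}{\mathbb{B}_{\mathrm{dR}}^{+}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
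\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\oB}{\overline{\mathfrak{B}}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title{De Rham prismatic crystals over singular formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a flat formal scheme of finite type over $\cO_K$ which is a local complete intersection. We prove that de Rham prismatic crystals are equivalent to nearly de Rham $\bdr$-local systems on every open of $X$ if and only if $X$ is normal. The generic fibre may be singular and the special fibre may be non-reduced. The exact range of the Sen weights is given by a generalization of the different. The theorem fails if ``complete intersection'' is weakened to ``Gorenstein''.
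\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crystals on the prismatic site of Bhatt and Scholze \cite{BS22} can be evaluated on perfectoid rings, and so they give rise to Galois-theoretic objects. This paper determines, for complete intersections, when this passage is an equivalence for crystals over the de Rham period sheaf.

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$. Let $\pi$ be a uniformizer, with Eisenstein polynomial $E$ over $W=W(k)$. For a bounded prism $(A,I)$ put $\bdr(A)=A[1/p]^\wedge_I$.

\begin{defi}
A \emph{de Rham prismatic crystal} on a $p$-adic formal scheme $X$ is a family of finite projective $\bdr(A)$-modules $\cM(A)$, for $(A,I)\in X_\Prism$, compatible with base change. These form a category $\Vect(X_\Prism,\bdr)$. A \emph{local system} on the generic fibre $X_\eta$ is a finite locally free $\bdr$-module on its $v$-site. Evaluation on perfect prisms gives a functor
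\[V_X:\Vect(X_\Prism,\bdr)\longrightarrow \Loc(X_\eta,\bdr).\]
\end{defi}

For $X=\Spf\cO_K$ the target is the category of finite free $B_{\mathrm{dR}}^+$-representations of $G_K$. Our starting point is the following theorem of Zeyu Liu.

\begin{theorem}[\cite{Liu22}]\label{liu}
Let $p>2$. The functor $V_{\Spf\cO_K}$ is fully faithful, and the representations in its image have Sen weights in $\ZZ+E'(\pi)^{-1}\fm_{\cO_{\oK}}$.
\end{theorem}

Gao, Min and Wang \cite{GMW22} showed that all representations with such weights occur. They then proved a relative version.

\begin{theorem}[\cite{GMW24}]\label{gmw}
If $X$ is quasi-compact and smooth over $\cO_K$, then $V_X$ is an equivalence onto the local systems whose Sen weights at all classical points lie in $\ZZ+E'(\pi)^{-1}\fm_{\cO_{\oK}}$.
\end{theorem}

They also treat semistable schemes, using the log prismatic site. Anschütz, Heuer and Le Bras \cite{AHLB} study Hodge--Tate crystals on smooth formal schemes. Qu and Yu \cite{QY25} obtain full faithfulness for sufficiently small Hodge--Tate crystals on certain complete intersections with smooth generic fibre over an algebraically closed field. For smooth partially proper rigid spaces there is a comparison which uses no formal model \cite{ALRS}. In \cite{Liu24}, Liu extends the classification over $\cO_K$ to perfect complexes, and states the expectation that it generalizes to quasi-syntomic formal schemes over $\cO_K$.

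We settle this question for vector bundles on flat formal schemes of finite type, where quasi-syntomic means local complete intersection. First we need a replacement for $E'(\pi)$.

\begin{notation}\label{radius}
A \emph{chart} is an affine open $U=\Spf R$ with a presentation
\[R=W\langle x_1^{\pm1},\dots,x_n^{\pm1},1/h\rangle/(f_1,\dots,f_c),\]
where $h$ is a Laurent polynomial and $p,f_1,\dots,f_c$ is a regular sequence. Let $T$ be the perfectoid ring obtained from $R[1/p]$ by adjoining $\oK$ and all $p$-power roots of the $x_i$, and completing for the spectral seminorm $\|\cdot\|$. Let $\xi$ generate $\ker\theta\subset\Ainf(T^\circ)$, and put $\sigma_j=\theta(f_j([x^\flat])/\xi)\in T^\circ$. Define
\[r_U=\inf_{a\in T^c}\max\Big\{\big\|1-\sum_j a_j\sigma_j\big\|,\ \max_{i}\big\|\sum_j a_j\partial_if_j\big\|\Big\}\leq 1,
\qquad \Sigma_U=\ZZ+\{\alpha\in\oK: r_U|\alpha|<1\}.\]
A local system on $X_\eta$ is \emph{nearly de Rham} if, for every connected chart $U$, its Sen weights at the classical points of $U_\eta$ lie in $\Sigma_U$.
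\end{notation}

\begin{theorem}\label{main}
Let $X$ be a flat $p$-adic formal scheme of finite type over $\cO_K$ which is a local complete intersection. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is normal.
\item[(b)] For every open $U\subset X$, the functor $V_U$ is an equivalence onto the nearly de Rham local systems on $U_\eta$.
\item[(c)] For every open $U\subset X$, the functor $V_U$ is fully faithful and its essential image contains all local systems with integral Sen weights.
\end{enumerate}
When they hold, $r_U$ does not depend on the presentation of $U$.
\end{theorem}

One smooth point is enough to recover the bound of Theorems \ref{liu} and \ref{gmw}.

\begin{cor}\label{cor}
Suppose that $X$ is moreover normal, connected, and smooth over $\cO_K$ at some point. Then $V_X$ is an equivalence onto the local systems with Sen weights in $\ZZ+E'(\pi)^{-1}\fm_{\cO_{\oK}}$.
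\end{cor}

This applies, for example, to $xy=\pi^m$, and to the cone over a smooth plane curve of any degree.

Here is the plan of the proof. On a chart, a crystal is a stratified module over a ring $\DD$ coming from a prismatic envelope. The coproduct of this envelope with $\Ainf(T^\circ)$ gives a period ring $\BB$ with a Galois action; the use of such a ring follows \cite{AHLB,GMW24}. We show that the invariants of $\BB$ are $\DD$ when the chart is normal (Theorem \ref{invariants}). This gives full faithfulness.

For the essential image, we split a local system into pieces with integral weights, twisted by powers $\chi^\alpha$ of the cyclotomic character. The number $r_U$ measures which $\chi^\alpha$ have periods in $\BB$. The pieces with integral weights are handled by a Riemann--Hilbert theorem for singular spaces.

\begin{theorem}[Theorem \ref{singularRH}]
On the generic fibre of a normal chart, every local system with integral Sen weights comes from a filtered vector bundle with integrable connection and nilpotent endomorphism on the formal neighbourhood of that fibre in the ambient torus.
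\end{theorem}

\begin{remark}
Theorem \ref{main} does not extend to all normal $X$: full faithfulness fails for the cone over $\mathbb P^2\times\mathbb P^2$, which is normal and Gorenstein (Example \ref{segre}). We do not classify the $X$ outside the complete intersections for which (c) holds. Nor do we decide whether full faithfulness alone can fail when $X$ is regular at the generic points of its special fibre but $X_\eta$ is not normal.
\end{remark}

\textbf{Outline.} Section 2 describes $\DD$ and $\BB$. Section 3 computes the invariants of $\BB$. Section 4 classifies local systems, first on smooth spaces and then on singular ones. Section 5 proves (a)$\Rightarrow$(b) and the corollary. Section 6 proves (c)$\Rightarrow$(a). The implication (b)$\Rightarrow$(c) is trivial.

\medskip
\textbf{Notations and conventions.} The prime $p$ is arbitrary. We regard $X$ as a formal scheme over $W$, and classical points as $\oK$-points over $K_0=W[1/p]$. The letter $K'$ denotes a finite extension of $K_0$ in $\oK$. We write $C$ for the completion of $\oK$, $\fm\subset\cO_C$ for the maximal ideal, $\rho=|p|^{1/(p-1)}$ and $t=\log[\varepsilon]$. For $\alpha\in\oK$ and $K'$ large, $\chi^\alpha=\exp(\alpha\log\chi)$ is a $K'$-valued character of $G_{K'}$, and so a local system of rank one and weight $\alpha$.

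For a Banach or $p$-complete ring $B$, the ring $B\{Z\}_\pd$ consists of the series $\sum b_\mu Z^{[\mu]}$ in divided powers with $b_\mu\to0$. Its norm is $\sup\|b_\mu\|$, and each variable has spectral radius at most $\rho$. Spectral radii do not see nilpotents. Hence a power series over $K'$ can be evaluated at an element of $\bdr(A)\supset K'$, or of a finite étale algebra over it, whenever the spectral radius of that element modulo $I$ is less than the radius of convergence.

Local systems on an affinoid perfectoid space are finite projective modules over its ring $\bdr$ \cite{KL16}. Differentials and connections are always continuous.

\section{De Rham prismatic crystals on a chart}

\subsection{Stratifications}
Charts form a basis of the topology of $X$, because for any function $g$ one of $g$, $g+1$ is invertible near a given point. Fix a chart $U=\Spf R$, and put $S=R[1/p]$. Let
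\[P=W\langle x_0^{\pm1},\dots,x_n^{\pm1},1/h\rangle,\qquad \delta(x_i)=0,\qquad d=x_0-1-p.\]
Then $R=P/(d,f_1,\dots,f_c)$, and $\delta(d)$ is a unit modulo $(p,d)$. Let $D$ be the $(p,d)$-completion of the $\delta$-$P$-algebra with generators $y_1,\dots,y_c$ and relations $dy_j=f_j$. By \cite[Proposition 3.13]{BS22}, applied over $W[[d]]$, it is a prism and $D/d$ is $p$-torsion free. It is initial among the $(A,I)\in U_\Prism$ with a $\delta$-map $P\to A$ lifting $R\to A/I$.

For any $(A,I)\in U_\Prism$, choose lifts $a_i\in A$ of the $x_i$. The coproduct $A\sqcup D$ is the envelope of $A\widehat\otimes_WP$ along $(x_i-a_i)_{0\le i\le n}$. By the same proposition it is a flat cover of $A$. Finite projective $\bdr$-modules descend along flat covers (see \cite[Theorem 2.2 and the proof of Proposition 2.7]{BS23} and \cite[\S2]{GMW22}). So a crystal is a finite projective module over $\DD=\bdr(D)$ with a descent datum over $\bdr(D^1)$ satisfying the cocycle condition over $\bdr(D^2)$. Here $D^1=D\sqcup D$ and $D^2=D\sqcup D\sqcup D$.

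By its universal property, $D^1$ is the envelope for another presentation of $R$: add variables $x_0',\dots,x_n'$ and the equations $x_0'-1-p$ and $x_i'-x_i$ for $i\geq1$. The same applies to $D^2$.

The next lemma uses the Witt vector description of envelopes, as in \cite{BL22a,BL22b}.

\begin{lemma}\label{envelope}
\begin{enumerate}
\item $D/d$ is the $p$-completion of a free $R$-module with a basis $(\mathbf e_\mu)$ containing $1,y_1,\dots,y_c$.
\item If $s:D/d\to B$ is an $R$-algebra map to a $p$-complete $p$-torsion free ring, then $(D/d)\widehat\otimes_RB=B\{y-s(y)\}_\pd$.
\item Let $D\to A$ be a map in $U_\Prism$ with $x_i\mapsto a_i$ and $A/I$ $p$-torsion free, and let $s$ be its reduction. Then $(A\sqcup D)/I=(A/I)\{Z_0,\dots,Z_n\}_\pd$ with $Z_i=(x_i-a_i)/d$. In this ring
\begin{equation}\label{taylor}
y_j=s(y_j)(1-Z_0)+\sum_{i\geq1}(\partial_if_j)Z_i .
\end{equation}
\end{enumerate}
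\end{lemma}

\begin{proof}
Let $B$ be an $R$-algebra in which $p$ is nilpotent. Write $\mathsf F,\mathsf V$ for the Frobenius and Verschiebung of $W(B)$. The map $P\to B$ lifts uniquely to a $\delta$-map $P\to W(B)$. The lift sends $d$ to $\mathsf V(v)$ with $v$ a unit, and $f_j$ to some $\mathsf V(b_j)$. Thus $R$-algebra maps $D/d\to B$ correspond to solutions $\tilde y_j\in W(B)$ of $\mathsf V(v)\tilde y_j=\mathsf V(b_j)$, that is, of $\mathsf F\tilde y_j=b_j/v$. The image of $y_j$ is the zeroth coordinate of $\tilde y_j$.

In characteristic $p$ this gives $D/(p,d)=(R/p)[y_{j,m}]_{m\ge0}/(y_{j,m}^p-b_{j,m})$ for some $b_{j,m}\in R/p$. This proves (1). If one solution is given, the others differ from it by elements of $\ker\mathsf F$. The zeroth coordinate identifies $\ker \mathsf F$ with the divided power hull of the origin in $\mathbb G_a$ \cite[\S3.4]{BL22a}. This proves (2).

For (3), put $d_A=a_0-1-p$. The same argument applies to the equations $d_AX_i=x_i-a_i$, whose right sides vanish in $W(B)$ because $\delta(x_i)=\delta(a_i)=0$. So $(A\sqcup D)/I=(A/I)\{X\}_\pd$. The substitution $Z_i=X_i/(1+X_0)$ is an automorphism of this ring. Since $d_A=d(1-Z_0)$, equation \eqref{taylor} is Taylor's formula for $f_j$.
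\end{proof}

\subsection{The period ring}
The ring $S_\infty=(S\otimes_{K_0}\oK)[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]$ is a pro-finite étale torsor over $S$ under $\Gamma=\ZZ_p(1)^n\rtimes G_{K_0}$. Its uniform completion $T$ is perfectoid, since it is a Zariski closed subspace of a rational subset of the perfectoid torus \cite[Theorem 7.4]{BS22}. A \emph{finite level} is a subring $S'=S_\infty^{\Gamma'}$ with $\Gamma'\subset\Gamma$ open and normal. A \emph{classical point} of $T$ is a $\oK$-algebra map $S_\infty\to\oK$, extended to $T\to C$.

Choose a system $x_0^\flat$ of $p$-power roots of $1+p$ in $\oK$. Then $x_i\mapsto[x_i^\flat]$ defines a map $D\to\Ainf(T^\circ)$. We take $\xi$ to be the image of $d$, so that $y_j$ maps to $\sigma_j$ modulo $\xi$. Define
\[\BB=\bdr(\Ainf(T^\circ)\sqcup D).\]
The group $\Gamma$ acts on $\BB$ through $T$, and fixes $\DD$. A bar denotes reduction modulo $d$. By Lemma \ref{envelope}, the natural map $\oD\widehat\otimes_ST\to\oB$ is
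\begin{equation}\label{subst}
T\{Y_1,\dots,Y_c\}_\pd\longrightarrow T\{Z_0,\dots,Z_n\}_\pd,\qquad
Y_j=y_j-\sigma_j\longmapsto\Lambda_j=-\sigma_jZ_0+\sum_{i\geq1}(\partial_if_j)Z_i .
\end{equation}
In this notation $r_U=\inf_a\|Z_0+\sum a_j\Lambda_j\|$.

\begin{lemma}\label{points}
\begin{enumerate}
\item Let $U^\circ\subset U$ be a dense open. For $b\in T$, the norm $\|b\|$ is the supremum of $|b(x)|$ over the classical points $x$ specializing into $U^\circ$.
\item At a classical point $x$, the forms $\Lambda_j(x)$ are linearly independent modulo $\fm$ if and only if $U$ is regular at the specialization of $x$.
\item If $U$ is normal, then \eqref{subst} is an isometry.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $R/p$ is Cohen--Macaulay, we may take $U^\circ=\Spf R\langle1/g\rangle$ with $g$ a non-zero-divisor modulo $p$. Then $R\to R\langle 1/g\rangle$ preserves $p$-adic norms, hence spectral seminorms. This proves the claim for $b\in S$. For $b\in S'$, use the characteristic polynomial of $b$ over $S$. The general case follows by density.

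(2) Let $\bar x$ be the specialization. The map $\Ainf(\cO_C)\to W(\bar k)$ sends $\xi$ to $-p$ and $[x_i^\flat]$ to $[\bar x_i]$. So $-\sigma_j(x)$ and $f_j([\bar x])/p$ have the same residue in $\bar k$. Hence the coefficients of $\Lambda_j(x)$ modulo $\fm$ are the coordinates of $f_j$ in the cotangent space at $\bar x$ of the torus over $W(\bar k)$, in the basis $p,x_i-[\bar x_i]$. The claim follows. (This is a form of the Jacobian criterion of \cite{HJ}.)

(3) The regular locus is a dense open of $U$. At a classical point specializing into it, the $\Lambda_j(x)$ are part of a basis of the linear forms over $\cO_C$, so the substitution is isometric. Now apply (1).
\end{proof}

Every rigid space is covered by affinoids with such a tower, and classical points compute the norm on its completion. By induction on powers of $t$ we obtain a fact that will be used often: \emph{a section of a local system which vanishes at all classical points is zero.}

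\section{Locally analytic vectors and Galois invariants}

\subsection{Decompletion}
Let $\Spa A$ be a smooth affinoid over $K'$ with toric coordinates $z_1,\dots,z_e$. This means that the map to the torus is a composite of rational embeddings and finite étale maps. Let $A_\infty$ be obtained by adjoining all $p$-power roots of $1$ and of the $z_i$. Its Galois group $\Gamma_0$ is open in $\ZZ_p(1)^e\rtimes\ZZ_p^\times$, with coordinates $(\kappa,\chi)$. Embed $A_\infty[[t]]$ in $\bdr(\widehat A_\infty)$ by $z_i^{1/p^m}\mapsto[z_i^\flat]^{1/p^m}$.

We use the following known form of Tate--Sen theory.

\begin{theorem}\label{decompletion}
\begin{enumerate}
\item Every locally analytic vector of $\widehat A_\infty$ has open stabilizer in $\Gamma_0$.
\item Let $\LL$ be a local system on $\Spa A$. Then $H=\varprojlim_m(\LL(\widehat A_\infty)/t^m)^{\mathrm{la}}$ is finite projective over $A_\infty[[t]]$, and $H\otimes\bdr(\widehat A_\infty)=\LL(\widehat A_\infty)$. The Lie algebra of $\Gamma_0$ acts on $H$ by operators $t\nabla_i$ and $\Theta$ lying over $tz_i\partial/\partial z_i$ and $t\partial/\partial t$. The characteristic polynomial of $\Theta$ on $H/t$ specializes to the Sen polynomial at each classical point.
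\end{enumerate}
\end{theorem}

Part (1) holds because Tate's normalized traces commute with the Lie algebra, take values in finite levels, and converge to the identity. Part (2) follows by induction on $m$ from the case $m=1$ and the vanishing of higher locally analytic vectors; see \cite[\S2]{RC} and \cite[\S5]{Por24}. For this decompletion and the Sen polynomial see also \cite{Fon04,AB10,Shi18,GMW24}.

\subsection{Invariants of the period ring}

\begin{theorem}\label{invariants}
If $U$ is a normal chart, then $\oB^\Gamma=\oD$ and $\BB^\Gamma=\DD$. The same holds with $D^1$ or $D^2$ in place of $D$, and with the same $T$.
\end{theorem}

The proof rests on the next lemma, which adapts the power series method of Berger and Colmez \cite{BC16}.

\begin{lemma}\label{sen}
Assume that $S$ is smooth over $K_0$. Let $\alpha\in\oK$, and let $F\in\oB$ satisfy $\gamma F=\chi(\gamma)^\alpha F$ for all $\gamma$ near $1$. Then there is a unique $\Phi\in T[[Y]]$ such that $(1-Z_0)^{-\alpha}F=\Phi(\Lambda)$ in $T[[Z]]$.
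\end{lemma}

\begin{proof}
By smoothness, the $\Lambda_j$ are a basis of a direct summand of the linear forms over $T$. So $\Phi$ is unique, and its existence is local on $\Spa S$. Restrict $T$ to an affinoid open on which, after reordering, $x_1,\dots,x_e$ are toric coordinates, where $e=n-c$.

Put $\omega=\theta(\xi/t)\in C^\times$. Consider the following elements modulo $d$:
\[z=\frac dt=\frac{\omega}{1-Z_0},\qquad u_i=\frac{\log(x_i/[x_i^\flat])}{t}=\frac{zZ_i}{x_i}\quad(1\le i\le e).\]
The matrix $(\partial_if_j)_{i>e}$ is invertible, so $(z,u,y)$ is a system of analytic coordinates near $Z=0$. We have
\[\gamma z=\chi(\gamma)^{-1}z,\qquad \gamma u_i=\chi(\gamma)^{-1}(u_i-\kappa_i(\gamma)),\qquad \gamma y=y.\]
Take a polydisc over $T$ in these coordinates, centred at $(\omega,0,\sigma)$ and so small that $|Z_i|<\rho$ on it. By density it also has a centre $(\omega',0,\sigma')$ with $\omega'\in\oK$ and $\sigma'$ at a finite level. A small open subgroup $\Gamma'$ fixes $\omega'$ and $\sigma'$ and preserves the polydisc. For $\Gamma'$ small enough, the function $(z/\omega')^\alpha F$ on the polydisc is $\Gamma'$-invariant. Expand it as $\sum_\beta F_\beta(z,u)(y-\sigma')^\beta$. Each $F_\beta$ is invariant, so $b=F_\beta(\omega',0)\in T$ satisfies
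\[\gamma(b)=F_\beta(\chi(\gamma)\omega',\kappa_1(\gamma),\dots,\kappa_e(\gamma))\qquad(\gamma\in\Gamma').\]
Thus $b$ is fixed by the kernel of $(\kappa_1,\dots,\kappa_e,\chi)$ on $\Gamma'$. It therefore lies in the completed toric tower of the finite level cut out by $\Gamma'$, and it is locally analytic there. By Theorem \ref{decompletion}(1), $F_\beta$ is constant on an open subset of $\omega'\ZZ_p^\times\times\ZZ_p^e$. Hence $F_\beta$ is constant, and $(z/\omega')^\alpha F$ depends only on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariants}]
Let $F\in\oB^\Gamma$. Suppose first that $S$ is smooth. Then $F=\Phi(\Lambda)$ by Lemma \ref{sen}. By Lemma \ref{points}(3), the homogeneous components of $\Phi$ have the same norms as those of $F$, so they tend to zero. Thus $\Phi\in\oD\widehat\otimes_ST=\widehat\bigoplus T\mathbf e_\mu$. The map \eqref{subst} is injective and equivariant, and $T^\Gamma=S$ by \cite[Corollary 6.19]{Sch13}. Therefore $F\in\oD$.

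In general, the singular locus of $\Spec S$ has codimension at least $2$. Its closure in $\Spec R$ is flat over $W$, so it meets $\Spec R/p$ in a subset of codimension at least $2$ in $\Spec R/p$. Cover the complement of that subset by finitely many principal opens $U_l=\Spf R_l$. These are charts with smooth generic fibre, and their union is dense. Each $R/p^m$ is Cohen--Macaulay, so it is the equalizer of $\prod R_l/p^m\rightrightarrows\prod R_{ll'}/p^m$. Using the basis $\mathbf e_\mu$, we get
\begin{equation}\label{hartogs}
\oD=\operatorname{Eq}\Big(\prod_l\oD_l\rightrightarrows\prod_{l,l'}\oD_{ll'}\Big).
\end{equation}
By the smooth case, the restrictions of $F$ define an element of this equalizer. It equals $F$, since $\oB\to\prod\oB_l$ is injective by Lemma \ref{points}(1).

The rings $\DD$ and $\BB$ are $d$-complete and $d$-torsion free, and $d$ is invariant. So $\BB^\Gamma=\DD$ by successive approximation. For $D^1$ and $D^2$, give each added variable $x_i'$ the same $p$-power roots as $x_i$. The argument is then unchanged.
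\end{proof}

\section{Local systems and filtered connections}

\subsection{Smooth spaces}
Let $\cY$ be a smooth quasi-compact rigid space over $K'$. A \emph{filtered $N$-connection} on $\cY$ is a vector bundle $\cE$ with an integrable connection, a finite filtration by subbundles satisfying Griffiths transversality, and a nilpotent horizontal endomorphism $N$ preserving the filtration.

The filtered connection gives a local system \cite[Theorem 7.6]{Sch13}. Its value on a small affinoid perfectoid $B$ is $\sum_at^{-a}\Fil^a\cE\otimes\bdr(B)$, for any lift $\cO_\cY\to\bdr(B)$; Taylor's formula compares two lifts. Let $\LL(\cE)$ be its twist by $\exp(N\log\chi)$. This construction commutes with pullback.

The next proposition is essentially known. It is due to Fontaine \cite{Fon04} for a point. For $\mathbb Q_p$-local systems, the constancy of the weights is due to Shimizu \cite{Shi18}, and the twisting and the operator $N$ appear in Petrov's work \cite{Pet}. We include the argument for $\bdr$-coefficients.

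\begin{prop}\label{smoothRH}
\begin{enumerate}
\item The Sen weights of a local system $\LL$ on $\cY$ are constant on geometric connected components. After enlarging $K'$, there is a finite decomposition $\LL=\bigoplus_\alpha\LL_\alpha\otimes\chi^\alpha$ in which each $\LL_\alpha$ has integral weights.
\item The functor $\cE\mapsto\LL(\cE)$ is an equivalence onto the local systems with integral weights.
\end{enumerate}
\end{prop}

\begin{proof}
We first work in the setting of Theorem \ref{decompletion}. The relation $[\Theta,t\nabla_i]=t\nabla_i$ says that $\nabla_i$ commutes with $\Theta$ on $H[1/t]$.

(1) Over a geometric generic point of $A_\infty$, write $\nabla_i=\partial+\sum_{m\geq-1}A_mt^m$ and $\Theta=t\partial_t+\sum_{m\geq0}B_mt^m$ with matrices $A_m,B_m$. Then
\[[B_0,A_{-1}]=A_{-1},\qquad \partial B_0+[A_{-1},B_1]+[A_0,B_0]=0.\]
Let $\Pi$ be the spectral projector of $B_0$ for one class of eigenvalues modulo $\ZZ$. It commutes with $B_0$ and $A_{-1}$, so $\operatorname{tr}(\Pi\,\partial B_0)=0$. Also $\operatorname{tr}((\partial\Pi)B_0)=0$, since $\partial\Pi$ is off-diagonal with respect to $\Pi$. So $\partial$ kills the sum of the eigenvalues in the class. They differ by integers, so $\partial$ kills each of them. Hence the weights are constant.

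Enlarge $K'$ to contain them. The generalized eigenspaces of $\Theta$ on the modules $H/t^m$, grouped by classes modulo $\ZZ$, decompose $H$ into $A_\infty[[t]]$-submodules stable under the $t\nabla_i$. They are $\Gamma_0$-stable, since $\gamma\Theta\gamma^{-1}$ is the conjugate of $\Theta$ by an operator $\exp(\sum\kappa_it\nabla_i)$. These decompositions glue, because a map between local systems with no common class of weights vanishes at classical points.

(2) This is local. Suppose that the weights are integers. Let $\cE_\infty$ be the generalized kernel of $\Theta$ on $H[1/t]$. Put $N=\Theta|_{\cE_\infty}$ and $\Fil^a\cE_\infty=\cE_\infty\cap t^aH$. Multiplication by $t$ raises eigenvalues by one, so
\[H=\sum_at^{-a}\Fil^a\cE_\infty[[t]],\qquad \gr\cE_\infty\cong H/t.\]
Thus $\cE_\infty$ is a filtered $N$-connection over $A_\infty$.

Define a second action of $\Gamma_0$ on $H$ by
\[\gamma^\natural(t^av)=\exp\Big(\sum\kappa_it\nabla_i\Big)\big(\chi^at^a\exp(N\log\chi)v\big),\qquad v\in\cE_\infty,\ \gamma=(\kappa,\chi).\]
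It is the unique action with the given derivative whose orbit maps modulo each $t^m$ are polynomials in $\kappa,\chi^{\pm1},\log\chi$. By uniqueness, $\gamma\gamma_1^\natural\gamma^{-1}=(\gamma\gamma_1\gamma^{-1})^\natural$. Therefore $\gamma\mapsto(\gamma^\natural)^{-1}\gamma$ is an action which commutes with $\Theta$ and $\nabla$ and has zero derivative. It restricts to a discrete Galois action on $\cE_\infty$, which descends $\cE_\infty$ to a filtered $N$-connection $\cE$ over $A$. This construction is functorial and inverse to $\LL(-)$.
\end{proof}

\subsection{Singular spaces}
Let $U$ be a normal chart. In this subsection $S$ denotes $R[1/p]\otimes_{K_0}K'$. Write $S=Q/J$, where $Q=K'\langle x_1^{\pm1},\dots,x_n^{\pm1},1/h\rangle$ and $J=(f_1,\dots,f_c)$. Let $\widehat Q$ be the $J$-adic completion.

By \cite{Tem08} there is a projective resolution $g:\cY\to\Spec S$ which is an isomorphism over the smooth locus $\Omega$. Normality gives $g_*\cO_\cY=\cO$. We use rigid GAGA to pass between $\cY$ and its analytification.

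\begin{lemma}\label{pullback}
The functor $g^*$ is fully faithful on local systems.
\end{lemma}

\begin{proof}
The map $g$ is a $v$-cover. So it suffices to show that a section of $g^*\LL$ takes the same value at two classical points of one fibre. The fibre is proper and geometrically connected, so the points are joined by a chain of images of smooth proper connected curves over $C$. On such a curve $g^*\LL$ is constant. Its sections are constant too, because $H^0(\widehat\cO)=C$ and hence $H^0(\bdr)=B_{\mathrm{dR}}^+$.
\end{proof}

A \emph{filtered $N$-connection over $\widehat Q$} is a finite projective $\widehat Q$-module $\hE$ with an integrable connection, a nilpotent horizontal endomorphism $N$, and a filtration
\begin{equation}\label{split}
\Fil^a\hE=\bigoplus_bJ^{\max(a-b,0)}\hE^b\qquad\text{for some decomposition }\hE=\bigoplus_b\hE^b,
\end{equation}
such that $\nabla_{\partial_i}\Fil^a\subset\Fil^{a-1}$ and $N\Fil^a\subset\Fil^a$. These are filtered crystals on the infinitesimal site of $S$; compare \cite{Guo}.

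Let $B$ be a ring $\bdr(A)$, or a finite étale algebra over one, with a continuous map $Q\to B$ sending $J$ into $I$. Put
\[\hE(B)=\bigoplus_bI^{-b}\hE^b\otimes_{\widehat Q}B.\]
For two maps $Q\to B$ which agree modulo $I$, the Taylor isomorphism identifies the two lattices, by transversality. Letting $B$ run through perfectoid period rings and twisting by $\exp(N\log\chi)$, we get a local system $\LL(\hE)$ on $\Spa S$.

\begin{theorem}\label{singularRH}
Every local system $\LL$ on $\Spa S$ with integral weights is isomorphic to $\LL(\hE)$ for a filtered $N$-connection $\hE$ over $\widehat Q$.
\end{theorem}

\begin{proof}
Write $g^*\LL=\LL(\cE)$ using Proposition \ref{smoothRH}.

\textbf{Step 1.} Let $x$ be a singular closed point of $\Spec S$. We claim that $\cE$ has a horizontal basis over $\cY\times_S\Spec\widehat S_x$, in which the filtration is constant on the reduced fibre.

For this claim we may enlarge $K'$, so that $x$ is rational. We may also blow up inside the fibre, so that the reduced fibre is a simple normal crossings divisor $\bigcup\cZ_i$. The restriction of $g^*\LL$ to $\cZ_i$ is pulled back from $\LL_x=\LL(\cE_x)$. Proposition \ref{smoothRH}(2) therefore gives horizontal filtered isomorphisms $\cE|_{\cZ_i}\cong\cE_x\otimes\cO$. They agree on the smooth spaces $\cZ_i\cap\cZ_j$.

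By Taylor's formula, a horizontal section on a smooth closed subspace extends uniquely to a horizontal section on its formal neighbourhood. So a basis of $\cE_x$ gives horizontal bases on the formal neighbourhoods of the $\cZ_i$, which agree on those of the $\cZ_i\cap\cZ_j$. If $s_i$ are local equations of the $\cZ_i$, then $\cO/(\prod s_i)^m$ is the equalizer of $\prod\cO/s_i^m\rightrightarrows\prod\cO/(s_i^m,s_j^m)$. So the bases glue on the formal neighbourhood of the fibre. The claim follows from the theorem on formal functions.

Consequently $\cE_S=g_*\cE$ is a vector bundle and $g^*\cE_S=\cE$. The filtration defines a map from $\cY$ to a flag bundle of $\cE_S$ which contracts the closed fibres of $g$. As $g$ is proper and $g_*\cO=\cO$, this map factors through $\Spec S$. So the filtration descends to $\cE_S$.

\textbf{Step 2.} Over the smooth locus $j:\Omega\to\Spec S$, the thickening $\Spec Q/J^m$ locally retracts onto $\Omega$. The pullbacks of $\cE|_\Omega$ along local retractions $r$ glue, by Taylor's formula, to a vector bundle $\cE_m$. The system $(\cE_m)$ carries an integrable connection relative to $Q$, and the operator $N$.

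Let $x$ be a singular closed point, and base change along the flat map $Q\to\widehat Q_x$ to the complete local ring. The horizontal basis of Step 1 extends uniquely to a horizontal basis of the system $(\cE_m)$ over the preimage of $\Omega$. The ring $\widehat Q_x/J^m$ is Cohen--Macaulay, since $J$ is generated by a regular sequence. The complement of $\Omega$ has codimension at least $2$. Hence $(j_*\cE_m)\otimes\widehat Q_x$ is free over $\widehat Q_x/J^m$ on this basis.

It follows that the natural maps $(j_*\cE_m)/J^{m'}\to j_*\cE_{m'}$, for $m'\le m$, are isomorphisms. Since $j_*\cE_1=\cE_S$, each $j_*\cE_m$ is finitely generated, and hence projective over $Q/J^m$. So $\hE=\varprojlim j_*\cE_m$ is a finite projective $\widehat Q$-module lifting $\cE_S$, equipped with $\nabla$ and $N$.

\textbf{Step 3.} Over $\Omega$, put $\mathcal F^a=\sum_{i\geq0}J^ir^*\Fil^{a-i}\cE$. Transversality shows that $\mathcal F^a$ is independent of $r$. It is preserved by $N$, and $\nabla_{\partial_i}\mathcal F^a\subset\mathcal F^{a-1}$. Its associated graded module is $\gr\cE\otimes\operatorname{Sym}(J/J^2)$.

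Choose a decomposition $\hE=\bigoplus\hE^b$ lifting a splitting of the filtration on $\cE_S$. We modify it, by increasing induction on $a$, so that $\hE^a\subset\mathcal F^a$ over $\Omega$. Suppose that this holds for all $b<a$. Comparing graded pieces gives
\[\bigoplus_{b<a}\hE^b/J^{a-b}\xrightarrow{\ \sim\ }\hE/\mathcal F^a\qquad\text{over }\Omega.\]
So the projection of $\hE^a$ to $\hE/\mathcal F^a$ is a map $\psi:\hE^a\to\bigoplus_{b<a}\hE^b/J^{a-b}$ over $\Omega$, and $\psi$ vanishes modulo $J$. It extends over $\Spec S$, because the rings $Q/J^m$ are Cohen--Macaulay. Lift it to $\tilde\psi:\hE^a\to\bigoplus_{b<a}J\hE^b$, and replace $\hE^a$ by $(1-\tilde\psi)\hE^a$. This completes the induction.

The filtration \eqref{split} now equals $\mathcal F$ over $\Omega$. The rings $Q/J^m$ have no embedded points, so transversality and stability under $N$ hold everywhere.

The pullback of $\hE$ to $\cY$ is $\cE$ as a filtered bundle. The connections and the operators $N$ agree on the dense open $\Omega$, and hence on $\cY$. Thus $g^*\LL(\hE)\cong g^*\LL$, and Lemma \ref{pullback} finishes the proof.
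\end{proof}

\section{Local systems attached to de Rham prismatic crystals}

Throughout this section $U$ is a normal chart.

\subsection{Full faithfulness}
For a finite level $S'=S_\infty^{\Gamma'}$, let $\DD'$ be the finite étale $\DD$-algebra lifting $\oD\otimes_SS'$. It is Galois with group $\Gamma/\Gamma'$, and it maps equivariantly to $\BB$. Galois descent and Theorem \ref{invariants} give $\BB^{\Gamma'}=\DD'$, and likewise modulo $d$.

\begin{defi}
A local system $\LL$ on $U_{\eta,K'}$ is \emph{admissible} if, for some finite level containing $K'$, there are a finite projective $\DD'$-module $M'$ and a $\Gamma'$-equivariant isomorphism $M'\otimes_{\DD'}\BB\cong\LL(T)\otimes\BB$.
\end{defi}

In that case $M'=(\LL(T)\otimes\BB)^{\Gamma'}$. So admissibility is preserved by direct sums, direct summands, tensor products and duals.

\begin{theorem}\label{ff}
The functor $V_U$ is fully faithful. Its essential image consists of the admissible local systems on $U_\eta$.
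\end{theorem}

\begin{proof}
Put $D^0=D$ and $\BB^i=\bdr(\Ainf(T^\circ)\sqcup D^i)$. If $\LL=V_U(\cM)$, the crystal property gives $\cM(D^i)\otimes\BB^i=\LL(T)\otimes\BB^i$. By Theorem \ref{invariants},
\[\cM(D^i)=(\LL(T)\otimes\BB^i)^\Gamma\qquad(i=0,1,2).\]
So $\LL$ is admissible, and a morphism between two such local systems comes from a unique morphism of stratified modules.

Conversely, let $\LL$ on $U_\eta$ be admissible. By Galois descent along $\DD\to\DD'$, the module $M=(\LL(T)\otimes\BB)^\Gamma$ is finite projective and $M\otimes\BB=\LL(T)\otimes\BB$. By Theorem \ref{invariants}, each pullback of $M$ to $\bdr(D^i)$ equals $(\LL(T)\otimes\BB^i)^\Gamma$. This gives a descent datum satisfying the cocycle condition, and so a crystal. Its value on $\Ainf(T^\circ)$ is the equalizer of $\LL(T)\otimes\BB\rightrightarrows\LL(T)\otimes\BB^1$, which is $\LL(T)$ with its action of $\Gamma$.
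\end{proof}

\subsection{The essential image}

\begin{prop}\label{integral}
A local system on $U_{\eta,K'}$ with integral weights is admissible.
\end{prop}

\begin{proof}
By Theorem \ref{singularRH} it has the form $\LL(\hE)$. The maps $Q\to\BB$ through $\DD'$ and through $x_i\mapsto[x_i^\flat]$ agree modulo $d$. Taylor's formula therefore identifies $\LL(\hE)(T)\otimes\BB$ with $\hE(\DD')\otimes\BB$, on which $\gamma$ acts by $\exp(N\log\chi(\gamma))\otimes\gamma$.

Choose $\omega'\in\oK$ close to $\omega=\theta(\xi/t)$. Modulo $d$ we have $\omega't/d=(\omega'/\omega)(1-Z_0)$, so $\ell=\log(\omega't/d)$ converges in $\BB$. For $\gamma$ near $1$ we have $\gamma\ell=\ell+\log\chi(\gamma)$. Hence $\exp(-N\ell)$ removes the twist.
\end{proof}

\begin{prop}\label{character}
The local system $\chi^\alpha$ is admissible if and only if $\alpha\in\Sigma_U$. The same holds on each connected component of $U_{\eta,K'}$, with $r_U$ computed on the corresponding factor of $T$.
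\end{prop}

\begin{proof}
The proof is the same on a factor of $T$, so we treat $T$ itself. Write $(\alpha)_m=\alpha(\alpha-1)\cdots(\alpha-m+1)$. The unit $d/t$ shows that $\chi$ is admissible, so we may change $\alpha$ by an integer. For a vector $a$ put
\[\mu_a=\frac{1+\sum a_j\Lambda_j}{1-Z_0}=1+\frac{Z_0+\sum a_j\Lambda_j}{1-Z_0}.\]
The spectral radius of $\mu_a-1$ is at most $\rho\|Z_0+\sum a_j\Lambda_j\|$.

Suppose that $r_U|\alpha|<1$. The radius of convergence of $(1+X)^\alpha$ exceeds $\rho$ if $|\alpha|<1$, and it is at least $\rho/|\alpha|$ otherwise. So for some $a\in T^c$ it exceeds the spectral radius of $\mu_a-1$. Approximate the coefficients of the polynomial $\omega^{-1}(1+\sum a_j(y_j-\sigma_j))$ at a finite level, and lift the result to $\lambda\in\DD'$. Then $\lambda d/t$ is close to $\mu_a$ modulo $d$, so $F=(\lambda d/t)^\alpha$ is a unit of $\BB$. It satisfies $\gamma F=\chi(\gamma)^{-\alpha}F$ for $\gamma$ near $1$. Thus $\chi^\alpha$ is admissible.

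Conversely, suppose that $\chi^\alpha$ is admissible. We may assume that $\alpha\notin\ZZ+\fm$. Then $|\alpha|\geq1$ and $|(\pm\alpha)_m|=|\alpha|^m$. For small $\Gamma'$, the set $\cN$ of $F\in\oB$ on which $\Gamma'$ acts by $\chi^\alpha$ is a finite projective $\oD'$-module, and $\cN\otimes\oB=\oB$.

\textbf{Step 1.} We show that the conclusion of Lemma \ref{sen} holds for $F\in\cN$, even if $S$ is singular. Take the opens $U_l$ of \eqref{hartogs}. On $U_l$, choose $v\in R_l[1/p]^n$ with $\sum_iv_i\partial_if_{j'}=\delta_{jj'}$, and put $\nabla_j=\sum_{i\geq1}v_i\,\partial/\partial Z_i$. This operator commutes with $\Gamma$, because each $\gamma Z_i-Z_i$ is a function of $Z_0$. So it preserves $\cN_l=\cN\otimes_{\oD}\oD_l$, which is the $\chi^\alpha$-eigenspace in $\oB_l$.

On the series $\Phi$ of Lemma \ref{sen}, it acts as $\partial/\partial Y_j$. So it is independent of $v$. By \eqref{hartogs}, these operators glue to operators on $\cN$. The coefficient of $Y^{[\beta]}$ in $\Phi$ is $(\nabla^\beta F)(0)$, which therefore lies in $T$.

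Since $\cN$ generates the unit ideal, some $T$-linear combination $F$ of its elements has $F(0)=1$. We obtain
\[F=(1-Z_0)^\alpha\Phi(\Lambda),\qquad F\in T\{Z\}_\pd,\quad\Phi\in T[[Y]],\quad\Phi(0)=1.\]

\textbf{Step 2.} Let $\Xi$ be the set of classical points specializing into the regular locus of $U$. For $x\in\Xi$, the $\Lambda_j(x)$ are part of a basis of the linear forms over $\cO_C$. Let $r(x)$ be the distance from $Z_0$ to their span. It is attained by a form $Z_0+\sum a_j(x)\Lambda_j(x)$ with $a(x)\in\cO_C^c$. There is also $v\in\cO_C^{n+1}$, killed by all $\Lambda_j(x)$, with $|v_0|=r(x)$.

On the line $Z=sv$ we have $F=(1-v_0s)^\alpha$. So $(r(x)|\alpha|)^m\leq\|F_m\|$, where $F_m$ is the component of degree $m$. Fixing $m$ with $\|F_m\|<1$ gives
\begin{equation}\label{generic}
\sup_{x\in\Xi}r(x)<|\alpha|^{-1}.
\end{equation}

\textbf{Step 3.} View $a_j$ as an element of the ring $\ell^\infty(\Xi,C)$ of bounded functions, which contains $T$ isometrically. With $L=Z_0+\sum a_j\Lambda_j$ we have
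\[\mu_a^\alpha=\sum_m(\alpha)_mL^{[m]}(1-Z_0)^{-m}.\]
The component of degree $m+i$ of the $m$-th term has norm at most $(|\alpha|\,\|L\|)^m|i!|$. By \eqref{generic}, $\mu_a^\alpha$ lies in $\ell^\infty(\Xi,C)\{Z\}_\pd$.

The series $G=\Phi(Y)(1+\sum a_jY_j)^\alpha$ satisfies $G(\Lambda)=F\mu_a^\alpha$. The substitution is isometric at each $x\in\Xi$, so $G\in\ell^\infty(\Xi,C)\{Y\}_\pd$. Set all variables but $Y_j$ equal to zero, and apply Lemma \ref{approx} below. We obtain $a_j'\in T$ with $\|a_j-a_j'\|<|\alpha|^{-1}$. Together with \eqref{generic}, this gives $\|Z_0+\sum a_j'\Lambda_j\|<|\alpha|^{-1}$. Hence $r_U|\alpha|<1$.
\end{proof}

It remains to prove the approximation lemma used in Step 3.

\begin{lemma}\label{approx}
Let $T\subset\ell^\infty(\Xi,C)$ be an isometrically embedded perfectoid $C$-algebra, and let $\alpha\notin\ZZ+\fm$. Let $a\in\ell^\infty(\Xi,C)$ with $\|a\|\leq1$, and let $G\in\ell^\infty(\Xi,C)\{Y\}_\pd$ be a series in one variable with $G(0)=1$. If $\Phi=G\cdot(1+aY)^{-\alpha}$ lies in $T[[Y]]$, then the distance $\Delta$ from $a$ to $T$ is less than $|\alpha|^{-1}$.
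\end{lemma}

\begin{proof}
Suppose that $\Delta\geq|\alpha|^{-1}$. For $b\in T^\circ$, write $G(Y/(1-bY))=\sum g_{b,i}Y^{[i]}$. The coefficient of $Y^{[m+i]}$ in $(Y/(1-bY))^{[m]}$ is divisible by $i!$. So $\|g_{b,i}\|\leq\epsilon_i$ for a null sequence $(\epsilon_i)$ independent of $b$. Choose a power $q$ of $p$ such that $|\binom qi|\epsilon_i\leq|p|$ for $1\leq i\leq q$. Then choose $b\in T^\circ$ and $\varpi\in C$ with
\[\|a-b\|\leq|\varpi|<\Delta|p|^{-1/q}.\]
The series
\[\Phi\Big(\frac Y{1-bY}\Big)(1-bY)^{-\alpha}=\Big(\sum_i g_{b,i}Y^{[i]}\Big)(1+(a-b)Y)^{-\alpha}\]
lies in $T[[Y]]$. Its coefficient of $Y^{[q]}$, divided by $(-\alpha)_q$, is
\[(a-b)^q+\sum_{i=1}^q\binom qi g_{b,i}\frac{(-\alpha)_{q-i}}{(-\alpha)_q}(a-b)^{q-i}\in T.\]
Since $|\alpha|^{-1}\leq|\varpi|$, the sum has norm at most $|p\varpi^q|$. So $((a-b)/\varpi)^q$ is congruent modulo $p$ to an element of $T^\circ$. Frobenius is surjective on $T^\circ/p$, so we may take that element to be $b_1^q$ with $b_1\in T^\circ$. Then $\|a-b-\varpi b_1\|\leq|\varpi||p|^{1/q}<\Delta$, a contradiction.
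\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (a)$\Rightarrow$(b)]
Crystals and local systems glue along open covers of $X$. By Theorem \ref{ff}, it suffices to show that a local system $\LL$ on a connected chart $U$ is admissible exactly when its weights lie in $\Sigma_U$.

Apply Proposition \ref{smoothRH}(1) on a resolution, and descend the idempotents by Lemma \ref{pullback}. Over a large Galois extension $K'$ this gives $\LL=\bigoplus\LL_\alpha\otimes\chi^\alpha$, with nonzero summands. Each $\LL_\alpha$ is admissible by Proposition \ref{integral}. If the weights lie in $\Sigma_U$, then $\LL$ is admissible by Proposition \ref{character}.

Conversely, let $\LL$ be admissible. On a component of $U_{\eta,K'}$ where $\LL_\alpha\neq0$, the local system $\chi^\alpha$ is a direct summand of $\LL\otimes\LL_\alpha^\vee$. So it is admissible there. Since $S$ is a domain, the Galois group permutes the components transitively. Hence a conjugate of any given weight occurs on each component. The number $r_U$ is the maximum of its values on the components, so Proposition \ref{character} shows that every weight lies in $\Sigma_U$.

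Finally, every $\alpha\in\Sigma_U$ is a weight of a crystal: induce $\chi^\alpha$ to $G_{K_0}$ and pull back to $U_\eta$. So $\Sigma_U$ is the set of all weights of crystals on $U$. It determines $r_U$, which is therefore independent of the presentation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Present $\cO_K$ by $f=E(x_1-1)$. The proof of Lemma \ref{points}(2) shows that $\sigma$ is a unit of $T^\circ$, since $E(0)/p$ is a unit. Hence $r_{\Spf\cO_K}=|E'(\pi)|$.

By the description of $\Sigma_U$ just given, a map $U'\to U$ of normal charts gives $\Sigma_U\subset\Sigma_{U'}$. So $r_U\leq|E'(\pi)|$ for every chart of $X$. A chart containing a smooth point has a point over an unramified extension of $\cO_K$, and for that chart equality holds. Since $X$ is connected and normal, Proposition \ref{smoothRH}(1), applied on resolutions, shows that a local system has the same set of weights on all charts.
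\end{proof}

\begin{example}
The generic points of the special fibre do not determine $r_U$. Let $p$ be odd and let $X=\Spf W\langle x,y\rangle/(y^2-px)$, which is normal. A chart containing the origin has a $W$-point, so $r_U=1$. Where $x$ is invertible, adjoining $\sqrt x$ gives a finite étale cover which lies over $W[\sqrt p]$. Pushing crystals forward from this cover shows that $r_U\leq|p|^{1/2}$ there.
\end{example}

\section{Necessity of the hypotheses}

Write $\cO$ for the unit crystal. If $V_U$ is fully faithful, two subcrystals of $\cO^l$ which give the same subsheaf of $(\bdr)^l$ are equal.

\begin{proof}[Proof of Theorem \ref{main}, (c)$\Rightarrow$(a)]
Let $U=\Spf R$ be a chart. Since $R$ is Cohen--Macaulay, it suffices to prove that it is regular in codimension one.

\textbf{Step 1: $S$ is reduced.} For $g\in S$ define a subcrystal of $\cO^2$ by
\[\cM_g(A)=\{(b_0,b_1)\in\bdr(A)^2: b_0\equiv gb_1\bmod I\}.\]
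If $g$ is nilpotent, it vanishes in every perfectoid $S$-algebra. Then $\cM_g$ and $\cM_0$ give the same local system, so they are equal. Thus $g=0$ in $\oD$, and $g=0$ by Lemma \ref{envelope}(1).

\textbf{Step 2: $R$ is regular at the generic points of $\Spec R/p$.} If not, we may shrink $U$ so that it has no regular point. By Lemma \ref{points}(2), the maximal minors of $(\Lambda_j)$ have absolute value less than $1$ at each classical point. Approximation at a finite level and the maximum principle show that they lie in $\fm T^\circ$. By McCoy's theorem, the $\Lambda_j$ are linearly dependent over $T^\circ/\fm T^\circ$. So for some finite level $S'$ there are $a,\sigma'\in S'^c$ with
\[\max_j\|a_j\|=1,\qquad\Big\|\sum a_j\Lambda_j\Big\|<1,\qquad\max_j\|\sigma_j-\sigma_j'\|<\rho .\]

Let $\cO'$ be the crystal whose value on $A$ is the finite étale $\bdr(A)$-algebra lifting $(A/I)[1/p]\otimes_SS'$. Let $\lambda\in\cO'(D)$ lift $\sum a_j(y_j-\sigma_j')$, and let $p_1,p_2:D\to D^1$ be the two maps. By \eqref{taylor} with $A=D$,
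\[p_2\lambda-p_1\lambda\equiv\sum_ja_j\Big(-p_1(y_j)Z_0+\sum_{i\geq1}(\partial_if_j)Z_i\Big)\pmod I.\]
Evaluate this at a point with values in a complete algebraically closed field, and extend that point from $S'$ to $T$. The right side becomes $\sum a_j\Lambda_j(Z)-Z_0\sum a_j(p_1(y_j)-\sigma_j)$. By Lemma \ref{envelope}, $|Z_i|\leq\rho$ and $|p_1(y_j)-\sigma_j|\leq\rho$. So $p_2\lambda-p_1\lambda$ has spectral radius less than $\rho$. We may therefore multiply the descent datum $p_2^*\cO'(D)\to p_1^*\cO'(D)$ by the cocycle $\exp(p_1\lambda-p_2\lambda)$. This defines a crystal $\cM$ with $\cM(D)=\cO'(D)$.

The ring $\cO'(\Ainf(T^\circ)\sqcup D)$ is a product of copies of $\BB$, permuted transitively by $\Gamma$. In the copy given by $S'\subset T$ we have $\lambda\equiv\sum a_j\Lambda_j+\sum a_j(\sigma_j-\sigma_j')$, which has spectral radius less than $\rho$. So $\exp(\lambda)$ converges in this ring. It is $\Gamma$-invariant and compatible with the new descent datum, so it is a global section of $V_U(\cM)$. By full faithfulness it comes from $\cO'(D)$. Hence $\exp(\sum a_j\Lambda_j)$ lies in the image of \eqref{subst}.

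Since $S'$ is reduced, there is a classical point $x$ at which $S$ is smooth and some $|a_j(x)|$ equals $1$. The $\Lambda_j(x)$ are linearly independent over $C$, so $\exp(\sum a_j(x)Y_j)\in C\{Y\}_\pd$. This is false, because the coefficient of $Y_j^{[m]}$ is $a_j(x)^m$.

\textbf{Step 3: $S$ is normal.} Suppose not. The module $\Omega^1_S$ has projective dimension at most one. If it were torsion free, the Auslander--Buchsbaum formula would make it free in codimension one, and $S$ would be normal; this is an observation of Lipman \cite{Lip65}. So there are a non-zero-divisor $q\in S$ and elements $b_i,\nu_j\in S$ with
\begin{equation}\label{torsion}
\sum_j\nu_j\partial_if_j=qb_i\quad(1\le i\le n),\qquad\nu\notin qS^c .
\end{equation}
The form $\sum b_i\,\mathrm dx_i$ is torsion, so it vanishes on a resolution $\cY$. Take the trivial connection on $\cY$ with basis $v_0,v_1,\dots,v_n,v_\infty$, with $N=0$, with $\Fil^0$ the whole bundle, and with
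\[\Fil^3=0,\qquad\Fil^2=\Big\langle v_\infty+\sum_{i=1}^n x_iv_i\Big\rangle,\qquad\Fil^1=\Fil^2+\langle v_i+b_iv_0\rangle_{1\le i\le n}.\]
Transversality is exactly the vanishing of $\sum b_i\,\mathrm dx_i$. The associated local system is a lattice in $t^{-2}(\bdr)^{n+2}$. Its stalk at a classical point $x$ has the basis
\begin{equation}\label{stalk}
v_0,\qquad t^{-1}(v_i+b_i(x)v_0),\qquad t^{-2}\Big(v_\infty+\sum x_i(x)v_i\Big),
\end{equation}
where we use $\oK\subset B_{\mathrm{dR}}^+$. This depends only on the image of $x$ in $U_\eta$. So the two pullbacks of the lattice to $\cY\times_{U_\eta}\cY$ agree, and it descends to a local system $\LL$ on $U_\eta$ with integral weights.

By (c), $\LL=V_U(\cM)$ for a crystal $\cM$, and the inclusion of $\LL$ comes from a map $\cM\to I^{-2}\cO^{n+2}$. Choose a maximal ideal $\fn\subset S$ and an integer $l$ with $\nu\notin(q,\fn^l)S^c$. Choose a classical point $x_*$ above $\fn$. The module $\cM(D)$ generates $\LL_{x_*}$. So it contains an element whose image $d^{-2}(m_0,m_1,\dots,m_n,g)$, with entries $m_i,g\in\DD$, has $g$ nonzero in $\oD/\fn$.

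Lift $q,b_i,\nu_j$ to $K_0\langle x_1^{\pm1},\dots,x_n^{\pm1},1/h\rangle$, and put $w=m_0-\sum_{i\geq1}b_i(m_i-x_ig)\in\DD$. For a classical point $x$ let $\BB_x=\bdr(\Ainf(\cO_C)\sqcup D)$ and $\eta_i=x_i-x_i(x)\in d\BB_x$. By \eqref{stalk}, there are $g_i\in\BB_x$ with $m_i=gx_i(x)+dg_i$ and $m_0\equiv d\sum b_i(x)g_i$ modulo $d^2$. Combining this with Taylor's formula and \eqref{torsion}, we get
\[w\equiv g\sum_ib_i(x)\eta_i,\qquad\sum_j\nu_jf_j\equiv q\sum_ib_i(x)\eta_i\pmod{d^2\BB_x}.\]
The map $\oD\to\prod_x\oB_x$ is injective, because $S$ is reduced and the $\Lambda_j(x)$ are independent at smooth points. Hence $w=dw'$ with $w'\in\DD$, and
\[qw'=g\sum_j\nu_jy_j\qquad\text{in }\oD.\]

By Lemma \ref{envelope}, $\oD$ is flat over $S$, and $\oD/\fn$ embeds in the domain $C\{Y\}_\pd$. So $g$ is a non-zero-divisor on $\oD/(q,\fn^l)$, which is a successive extension of copies of $\oD/\fn$. Thus $\sum\nu_jy_j=0$ in $\oD/(q,\fn^l)$. The $y_j$ belong to the basis $(\mathbf e_\mu)$, so $\nu\in(q,\fn^l)S^c$. This is a contradiction.
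\end{proof}

We close by showing that the complete intersection hypothesis cannot be dropped.

\begin{example}\label{segre}
Let $X$ be the $p$-adic completion of the scheme of $3\times3$ matrices of rank at most one over $W$. It is flat, normal and Gorenstein \cite{BV88}. We claim that $V_X$ is not fully faithful.

For $A\in X_\Prism$, lift the universal matrix to $\bdr(A)$. Its $2\times2$ minors lie in $I$, so its determinant is independent of the lift modulo $I^2$. Hence
\[\cM(A)=\{(b_0,b_1):b_0\equiv b_1\det\bmod I^2\},\qquad\cM'(A)=\{(b_0,b_1):b_0\in I^2\}\]
are subcrystals of $\cO^2$. At a classical point we may take the lift in $\oK\subset B_{\mathrm{dR}}^+$, and its determinant is zero. So $\cM$ and $\cM'$ give the same subsheaf of $(\bdr)^2$.

Now pull back to $W[s]/s^2$ along the matrix $s\cdot\mathrm{Id}$, and use the chart $x_1=1+s$, $f_1=s^2$. In $\DD$ the determinant is $s^3=d\,sy_1$, and $sy_1\neq0$ in $\oD$ by Lemma \ref{envelope}(1). So $\cM\neq\cM'$, which proves the claim.
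\end{example}

\end{document}
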